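\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rel}{\mathcal R}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Local rings of embedding codimension $3$. Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Local rings of embedding codepth $3$ have classified Tor algebras and
  rational Poincar\'e series. In characteristic $0$ we extend both
  results to unmixed rings of embedding codimension $3$ and codepth $4$,
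  and hence to all curves in $\PP^4$. Both fail in codepth $5$: there is
  a smooth surface in $\PP^5$ whose Poincar\'e series is transcendental.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $R$ be a commutative noetherian local ring with residue field $k$
and embedding dimension $e$. Write $\widehat R=Q/I$ with $Q$ regular of
dimension $e$. The \emph{embedding codimension} of $R$ is the height of
$I$, and the \emph{embedding codepth} is $\pd_Q\widehat R$. We call $R$
\emph{unmixed} if all associated primes of $I$ have the same height. Set
\[
  A=\Tor^Q(\widehat R,k)\qquad\text{and}\qquad
  P^R(t)=\sum_{i\ge0}\dim_k\Tor_i^R(k,k)\,t^i .
\]

In codepth $3$ the algebras $A$ were classified by Weyman \cite{We} and
by Avramov, Kustin, and Miller \cite{AKM}. Avramov \cite{Av} and
Christensen and Veliche \cite{CV} studied which of them occur. The main
application of the classification is that $P^R(t)$ is a rational
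function \cite{AKM}. In codepth $4$, rationality has been proved for
special families, notably Gorenstein rings \cite{JKM} and almost
complete intersections \cite{KP}. It fails for Anick's artinian ring of
embedding dimension $5$ \cite{An}, and for a monomial curve in $\PP^8$
found by Roos and Sturmfels \cite{RS}.

A variety of codimension $3$ is covered by the codepth $3$ theory only
if it is arithmetically Cohen--Macaulay. We determine up to which
codepth the theory survives without that assumption.
\emph{Throughout, $k$ has characteristic $0$.}

\begin{thmI}
  Let $R$ be unmixed of embedding codimension $3$, and assume that
  $2\depth\widehat R_{\mathfrak p}\ge\dim\widehat R_{\mathfrak p}$ holds
  for every prime $\mathfrak p$ of $\widehat R$. If $R$ is not a complete
  intersection, then $A_+^3=0$, and $A$ has a minimal set of homogeneous
  generators whose non-zero products, up to graded-commutativity, form
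  one of these lists:
  \[
  \begin{array}{ll@{\qquad}ll}
    \mathbf T: & \mathbf e_1\mathbf e_2,\ \mathbf e_1\mathbf e_3,\
                 \mathbf e_2\mathbf e_3 &
    \mathbf B: & \mathbf e_1\mathbf e_2,\ \
                 \mathbf e_1\mathbf f_1=\mathbf e_2\mathbf f_2\\
    \mathbf G: & \mathbf e_1\mathbf f_1=\dots=\mathbf e_r\mathbf f_r
                 \ \ (r\ge2) &
    \mathbf H: & \mathbf e_1\mathbf b_1,\dots,\mathbf e_1\mathbf b_s
                 \ \ (s\ge0).
  \end{array}
  \]
  The $\mathbf e_i$ have odd degree and the $\mathbf f_i$ have even
  degree. The entries in a list are linearly independent.
\end{thmI}

These are the multiplication tables from codepth $3$, with the degrees
prescribed only modulo $2$. The hypothesis puts no bound on the codepth.
It holds automatically if the codepth is at most $4$, since every
localization of positive dimension $d$ then has depth at least
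$\max\{1,d-1\}$.

In codepth $4$ one must also control triple Massey products. Doing so
gives the main result.

\begin{thmII}
  If $R$ is unmixed of embedding codimension $3$ and embedding codepth
  at most $4$, then $P^R(t)$ is a rational function.
\end{thmII}

Thus every integral curve in $\PP^4$ and every projectively normal
surface in $\PP^5$ has a rational Poincar\'e series; degenerate ones are
covered by \cite{AKM}. The bound on the codepth is optimal, even for
isolated singularities.

\begin{thmIII}
  There is a smooth irreducible surface in $\PP^5_k$ such that the local
  ring $R$ at the vertex of its cone has embedding codimension $3$ and
  \[
    P^R(t)=\frac{t(1+t)^6}{(1+t)\prod_{n\ge1}(1-t^{2n})^8-p(t)}
  \]
  for a polynomial $p(t)$. In particular, $P^R(t)$ is transcendental.
\end{thmIII}

This ring has dimension $3$ and depth $1$, and its Tor algebra is not on
the list in Theorem~I. The inequality in that theorem therefore cannot
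be relaxed by $1$. We do not treat positive characteristic, or the
remaining rings of codepth $4$.
\[
  \ast\ \ast\ \ast
\]
All Poincar\'e series below are computed from one model. We may assume
that $R$ is complete. The Koszul complex $K$ on a minimal set of
generators of its maximal ideal is a DG $k$-algebra with homology $A$.
Homotopy transfer \cite{Me} equips $A$ with operations $m_2,m_3,\dots$
that make it $A_\infty$-equivalent to $K$. The dual of the bar
construction is a free associative DG algebra $B$ on $A_+^*$. Here
$A_i^*$ sits in cohomological degree $i+1$, and the differential $d$ is
dual to the $m_n$. By \cite[1.7]{Av},
\[
  P^R(t)=(1+t)^e\sum_n\dim_kH^n(B)\,t^n .
\]

In the cases we consider there is a decomposition $A_+^*=X\oplus Y$ with
$dX=0$ and $dY\subseteq k\langle X\rangle$. Give $X$ weights equal to its
degrees, and give $y\in Y$ weight $\deg y+1$, so that $d$ preserves
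weight. Write $X(t)$, $Y(t)$, and so on for Hilbert series by weight,
and set $U=k\langle X\rangle/(dY)$. The next formula goes back to
Lemaire \cite{Le}; see also \cite{An}.

\begin{lem}\label{series}
  One has
  $P^R(t)=t(1+t)^e\big/\big((1+t)U(t)^{-1}-1+X(t)-Y(t)\big)$.
\end{lem}

\begin{proof}
  There is an exact sequence $0\to\Omega\to U\otimes Y\to U\otimes X\to
  U\to k\to0$ of left $U$-modules, so $\Omega(t)=U(t)(1-X(t)+Y(t))-1$.
  Let $H_j$ be the part of $H(B)$ with $j$ letters from $Y$; thus
  $H_0=U$. For $j\ge1$, the sequence $0\to B\otimes X\to B_+\to B\otimes
  Y\to0$ yields an exact sequence
  \[
    0\to H_j\otimes_UU_+\to H_j\to H_{j-1}\otimes Y\to H_{j-1}\otimes X .
  \]
  Hence $\Tor_1^U(H_j,k)=0$, every $H_j$ is free over $U$, and
  $H_j\otimes_Uk\cong H_{j-1}\otimes_U\Omega$. It follows that
  $H_j(t)=U(t)\Omega(t)^j$. Now sum the series $t^{-j}H_j(t)$.
\end{proof}

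Theorem I is proved in Section~\ref{sec:class}, Theorem II in Sections
\ref{sec:link}--\ref{sec:rat}, and Theorem III in Sections
\ref{sec:surf}--\ref{sec:trans}.

\section{Proof that the classification persists}\label{sec:class}

\noindent
For $a\in A_+$ set $[a]=a\otimes1-1\otimes a\in A\otimes_kA$. Theorem I
follows from the identity
\begin{equation}\label{four}
  [a_1][a_2][a_3][a_4]=0\qquad\text{for all }a_1,\dots,a_4\in A_+ .
\end{equation}
In Farber's terminology \cite{Fa}, the zero-divisor cup length of $A$ is
at most $3$. In codepth $3$, relations of this kind underlie Weyman's
argument \cite{We}.

\hd{The identity}
Let $q$ be maximal with $\Tor^Q_q(R,R)\ne0$, and let $\mathfrak p$ be
associated to this module. Auslander's formula \cite[Theorem 1.2]{Au}
gives
\[
  q=\pd_{Q_{\mathfrak p}}R_{\mathfrak p}-\depth R_{\mathfrak p}
   =3+\dim R_{\mathfrak p}-2\depth R_{\mathfrak p}\le3 .
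\]
Let $F$ be a graded-commutative DG algebra resolution of $R$ by free
$Q$-modules with $F_0=Q$, and set $J=\ker(F\otimes_QF\to F)$. The
multiplication $J^{\otimes4}\to F\otimes_QF$ goes from a complex of free
modules in degrees $\ge4$ to a complex without homology in those
degrees, so it is null-homotopic. The classes $[a]$ come from
$H(J\otimes_Qk)$, and \eqref{four} follows.

Set $N=(A_+/A_+^2)^*$, and let $S$ be the free graded-commutative algebra
on $N$. We identify $S^n$ with the space of graded-symmetric $n$-linear
forms on $A_+/A_+^2$. The product in $S$ is then the shuffle product.

\hd{Triple products}
Projecting \eqref{four} to $A\otimes k$ gives $A_+^4=0$. Suppose that a
homogeneous functional $\lambda$ is non-zero on $A_+^3$, and let
$\tau\in S^3$ be the form $\lambda(a_1a_2a_3)$. Applying
$\xi\otimes\lambda$ to \eqref{four} gives $\xi\tau=0$ for all
$\xi\in N$. Hence $N$ is odd of dimension $3$. Then $I$ has at most
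three generators, and $R$ is a complete intersection. So we may assume
$A_+^3=0$.

\hd{Double products}
The forms $\lambda(a_1a_2)$ now make up a graded subspace
$\mc Q\subseteq S^2$ that determines the multiplication. Applying
$\lambda\otimes\lambda'$ to \eqref{four} gives $\mc Q^2=0$.

For a non-zero homogeneous $q\in\mc Q$, let $O_q\subseteq N_{\rm odd}$ be
the smallest space of odd variables needed to write $q$. If $q$ is even,
then $q^2=0$ forces $q=\xi\xi'$ with $\xi,\xi'$ odd, so $O_q$ is a plane.
For independent $q,q'$, the equation $qq'=0$ says the following.
\begin{itemize}
\item If both are even, then $O_q\cap O_{q'}\ne0$.
\item If $q$ is odd and $q'$ is even, then $O_q\subseteq O_{q'}$.
\item If both are odd, then $O_q=O_{q'}$ is a line. Indeed, $q$ and $q'$
  are vectors of linear forms in the even variables, and they are
  proportional over the field of rational functions but not over $k$.
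\end{itemize}
Suppose some odd $q$ has $\dim O_q\ge2$. It then spans the odd part of
$\mc Q$, and one gets $\mathbf G$ if the even part is zero and
$\mathbf B$ otherwise. If some odd $q$ has $O_q=k\xi$, then
$\mc Q\subseteq\xi N$, which is $\mathbf H$. If $\mc Q$ is even, then the
planes $O_q$ meet pairwise. Either they share a line, which gives
$\mathbf H$, or $\mc Q=\La^2E$ with $\dim E=3$, which is $\mathbf T$.
\qed

\section{Constraints from linkage in codepth $4$}\label{sec:link}

\noindent
In Sections \ref{sec:link}--\ref{sec:rat}, let $R$ be as in Theorem II.
We may assume that $R$ is complete and not a complete intersection, and
that $k$ is algebraically closed. Set $V=A_1$; it has dimension at least
$4$. Let $L_n$ be the degree $n$ part of the free Lie algebra on $V^*$,
so that $L_2=\La^2V^*$.

\hd{The relations}
Since $A_{\ge5}=0$, the only possible higher operation is
$m_3\colon V^{\otimes3}\to A_4$. Theorem I gives $A_+^3=0=A_2^2$. Hence
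Lemma~\ref{series} applies with $X=A_+^*\cap\ker d$. The algebra $U$ is
defined by the spaces $\Rel_i=d(A_i^*)$, where
\[
  \Rel_2\subseteq L_2,\qquad \Rel_3\subseteq[V^*,A_2^*],\qquad
  \Rel_4\subseteq[V^*,A_3^*]\oplus L_3 .
\]
The quadratic parts of these relations form the space $\mc Q$ of
Section~\ref{sec:class}.

Identify $A$ with a space of cycles in $K$. Let $\pi\colon K\to A$ and
$h$ be the projection and homotopy used in the transfer, with
$\partial h=1$ on boundaries. For $a,b,c\in V$ one has
$m_3(a,b,c)=\pm\pi(a\,h(bc)-c\,h(ab))$. For $\lambda\in A_4^*$ define
\[
  \varphi_\lambda\colon V\to A_3^*\oplus\La^2V^*,\qquad
  \varphi_\lambda(v)(g,\alpha)=\lambda\pi\big(v\,(g+h(\alpha))\big),
\]
where $\alpha\in\La^2V$ is multiplied out in $K_2$. After changing the
sign of $A_3^*$ if necessary, one has
$d\lambda=\pm\sum_i[v_i^*,\varphi_\lambda(v_i)]$ for dual bases $v_i$
and $v_i^*$.

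For a subspace $W\subseteq V$ of dimension $3$ set
\[
  T_1=A_3^*\oplus\big(\La^2W^*/\Rel_2|_W\big).
\]
Fix a volume form on $W$, and let $\bar v\in T_1$ be its contraction with
$v\in W$. Each $\varphi_\lambda$ restricts to a map $W\to T_1$.

\begin{lem}\label{link}
  There is a commutative $k$-algebra $T_0$ acting on $T_1$ with these
  properties.
  \begin{enumerate}
  \item[(a)] The maps $v\mapsto r\bar v$ with $r\in T_0$ are exactly the
    maps $v\mapsto\varphi_\lambda(v)+c\bar v$ with $\lambda\in A_4^*$ and
    $c\in k$.
  \item[(b)] For $r\in T_0$ and $v,w\in W$ one has, in $\La^2T_1$,
    \[
      r^2\bar v\wedge\bar w+\bar v\wedge r^2\bar w
      =2\,r\bar v\wedge r\bar w .
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  Lift a basis of $W\subseteq I\otimes_Qk$ to a regular sequence in $I$.
  Let $G$ be the complete intersection it defines, and set $M=IG$. As
  $\pd_QM\le3$, both $M$ and $\widetilde R=\Hom_G(M,G)$ are maximal
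  Cohen--Macaulay $G$-modules. Since $R$ is unmixed, $M$ equals its
  double annihilator, so $\widetilde R=\Hom_G(M,M)$. The map
  $G\to\widetilde R$ is onto outside the support $Z$ of
  $\Ext^1_G(R,G)$. This is the non-Cohen--Macaulay locus of $R$, and it
  has codimension at least $5$ in $\operatorname{Spec}Q$. In particular,
  $\widetilde R$ is commutative.

  Write $H(-)$ for Koszul homology and set $T=H(\widetilde R)$. One has
  $H(G)=\La W$. By Gorenstein duality, evaluation gives perfect pairings
  $T_i\times H_{3-i}(M)\to\La^3W$ that are compatible with the action of
  $\La W$. Since $A_+^3=0$, there are exact sequences
  \begin{gather*}
    0\to A_3\to H_2(M)\to\ker(\La^2W\to A_2)\to0,\\
    0\to A_4\to H_3(M)\to\La^3W\to0 .
  \end{gather*}
  The chosen cycles in $W$ lift to cycles over $G$. For $g\in A_3$ and
  $\alpha\in\ker(\La^2W\to A_2)$, lift $y=g+h(\alpha)$ to $\tilde y$ over
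  $G$, and put $u(g,\alpha)=\alpha-\partial\tilde y$. This splits the
  first sequence and identifies $H_1(\widetilde R)$ with the space $T_1$
  above. Under this identification the image of $v\in H_1(G)$ is
  $\bar v$.

  If $\sum v_i\wedge\alpha_i=0$, then $\sum v_i\,u(g_i,\alpha_i)
  =\partial(\sum v_i\tilde y_i)$, which is the image of the class of
  $\sum v_iy_i$ in $A_4$. So if $r\in T_0=H_3(M)^*$ extends $\lambda$,
  then $r(vu)-\varphi_\lambda(v)(u)$ vanishes on the kernel of
  $W\otimes H_2(M)\to\La^3W$. This proves (a).

  For (b), set $D=\widetilde R\otimes^{\mathbf L}_Q\widetilde R$ and lift
  $r$ to $\widetilde R$. Consider $[r]=r\otimes1-1\otimes r\in H_0(D)$
  and the classes $[v],[w]\in H_1(D)$ that come from $\Tor^Q_1(G,G)$. On
  the complement $Z^c$ of $Z$, the section $[r]$ of $H_0(D)$ vanishes. So
  there all four factors of $[r][r][v][w]$ lift to $\tau_{\ge1}D$. As $D$
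  has no homology in degrees $\ge4$, every morphism
  $(\tau_{\ge1}D)^{\otimes4}\to D$ is zero. The product therefore
  vanishes in the hypercohomology group $H^{-2}(Z^c,D)$.

  Now $D$ is a complex of free $\widetilde R$-modules in homological
  degrees $0,\dots,3$, and $\depth_Z\widetilde R\ge2$. Hence
  $H^{-2}_Z(D)=0$, and the product is zero in $H_2(D)$. The component of
  its image in $T_1\otimes T_1$ is, up to sign,
  \[
    (r\otimes1-1\otimes r)^2(\bar v\otimes\bar w-\bar w\otimes\bar v).
  \]
  Its vanishing is (b).
\end{proof}

\section{The cubic relations}\label{sec:cubic}

\noindent
We record elements of $L_2$ and $L_3$ by their abelianized Fox
derivatives. These are the polynomial $1$-forms on $V$ given by
\[
  \theta([x,y])=x\,\mathrm dy-y\,\mathrm dx\qquad\text{and}\qquad
  \theta([x,\omega])=x\,\theta(\omega)\quad\text{for }\omega\in L_2 .
\]
For $n=2,3$, the map $\theta$ identifies $L_n$ with the forms that have
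coefficients of degree $n-1$ and are killed by the Euler vector field.
It commutes with restriction to subspaces of $V$. For $\dim W=3$, the map
$r\mapsto\sum[v_i^*,\iota_{rv_i}\mathrm{vol}]$ identifies
$\operatorname{End}(W)/k$ with $L_3|_W$. The associated form takes the
value $\mathrm{vol}(rv,v,-)$ at $v$.

Set $\mc C=\Rel_4\cap L_3$, and let $E\subseteq V^*$ be minimal with
$\Rel_2\subseteq\La^2E$. By Theorem I, either $\Rel_2\subseteq[x,V^*]$
for some $x$, or $\Rel_2=\La^2E$ with $\dim E=3$.

\begin{lem}\label{cubic}
  There is a non-zero $x\in V^*$ for which one of the following holds.
  \begin{enumerate}
  \item $\Rel_2\subseteq[x,V^*]$ and
    $\mc C\subseteq[x,[x,V^*]]+[V^*,\Rel_2]$.
  \item $\Rel_2=\La^2E$ with $\dim E=3$ and $x\in E$, and
    $\mc C\subseteq[x,[x,V^*]]+[V^*,\Rel_2]$.
  \item $\Rel_2=0$, and $\mc C$ has basis $[x,[x,y]]$, $[y,[x,y]]$ for
    some $y\in V^*$.
  \end{enumerate}
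\end{lem}

The proof is divided according to the dimension of $\Rel_2$.

\hd{The case $\Rel_2=0$}
Let $0\ne\rho\in\mc C$. For each $W$, Lemma~\ref{link}(a) provides an
$r\in T_0$ that preserves $W\subseteq T_1$ and represents $\rho|_W$. Let
$D_r$ be its action as a derivation on $\La^2W$. Part (b) of the lemma
reads $D_r^2=2D_{r^2}$. Comparing eigenvalues shows that $r$ has a single
eigenvalue on $W$, so we may take $r$ nilpotent. Then $D_r$ is minus the
transpose of $r$, and the equation becomes $3r^2=0$. Thus $r$ has rank at
most one, and $\rho|_W$ has the form $[x,[x,y]]$.

Consequently the zero locus of $\theta(\rho)$ meets every plane in
$\PP(V)$ in at least a line, so it contains a hypersurface. A common
factor of the coefficients cannot be quadratic, by the Euler condition.
Hence $\rho=[x,\omega]$ with $x\in V^*$ and $\omega\in L_2$. The form
$x\wedge\omega$ vanishes on a general $W$, so it is zero.

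Let $[x,\omega]$ and $[x',\omega']$ be non-zero elements of $\mc C$. On a
general $W$ they give operators of rank one whose sum has rank at most
one. Hence $x,x'$ are proportional or $\omega,\omega'$ are. It follows
that all elements of $\mc C$ share $x$, or they all share $\omega$. This
gives (1) or (3).

\hd{The case $\Rel_2=k\omega$ with $\omega\ne0$}
Write $V^*=E\oplus V'$. First,
\begin{equation}\label{vanish}
  \theta(\rho)\text{ is zero at all points of }E^\perp,
  \text{ for the cubic part $\rho$ of any element of }\Rel_4 .
\end{equation}
Indeed, if $v\in E^\perp\cap W$ and $\omega|_W\ne0$, then $\bar v=0$. By
Lemma~\ref{link}(a), the $\La^2$-component of $\varphi_\lambda(v)|_W$ is a
multiple of $\omega$, so its contraction with $v$ is zero. For fixed $v$,
such subspaces $W$ span $V$.

Let $x_1,x_2$ be a basis of $E$ and $\{u_j\}$ one of $V'$. Sorting terms
by their degree in $V'$, one gets from \eqref{vanish} that each
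$\rho\in\mc C$ satisfies
\[
  \rho\equiv\sum_jq_j(\ad)\,u_j+[x_1,\omega_1]+[x_2,\omega_2]
  \pmod{[V^*,\omega]}
\]
with $q_j\in\operatorname{Sym}^2E$ and $\omega_i\in\La^2V'$. Restrict
along a surjection $V^*\to W^*=E\oplus ku$ that is the identity on $E$ and
is given on $V'$ by $(\ell,\mu)$, where $\ell\colon V'\to E$ and
$0\ne\mu\colon V'\to k$. Modulo $[W^*,\omega]$ the result is $q(\ad)u$,
where
\[
  q=\sum_j\mu(u_j)q_j\pm\sum_ix_i\,\ell(\iota_\mu\omega_i).
\]
The binary form $q$ corresponds to the traceless part of the action of
some $r\in T_0$ on the plane $\overline W$. By Lemma~\ref{link}(b), the two
eigenvalues of that action agree. So $q$ is a square.

If some $\omega_i$ were non-zero, varying $\ell$ would give an affine
plane inside the cone of squares, which is impossible. Hence
$\omega_i=0$. A linear space of squares has dimension at most one. Apply
this first with $\rho$ fixed, and then with $\mu$ fixed and general. It
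shows that all the $q_j$, for all $\rho\in\mc C$, are multiples of one
square $x^2$ with $0\ne x\in E$. This gives (1).

\hd{The case $\dim\Rel_2\ge2$}
Write $V^*=E\oplus V'$ again. The previous argument uses only subspaces
of dimension $3$. It therefore applies to the restriction to
$E_0^\perp$, for a general subspace $E_0\subset E$ of codimension $2$. It
shows that $\rho\in\mc C$ has no terms of degree $2$ or $3$ in $V'$. So
\[
  \rho=\rho_0+\sum_j\beta_j(\ad)u_j,
\]
where $\rho_0$ involves only $E$ and $\beta_j\in E\otimes E$. Any linear
combination of the symmetric parts of the $\beta_j$, taken over all
$\rho$, is a square modulo a general $E_0$, and hence is a square. Thus
these symmetric parts are multiples of a single square. If
$\Rel_2=\La^2E$, this gives (2).

Otherwise $\Rel_2=[x,E]$. For general $W$ one has $\Rel_2|_W=[x,W^*]$, so
$\bar v=0$ whenever $x(v)=0$. As in \eqref{vanish}, Lemma~\ref{link}(a)
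shows that $\rho$ restricts to zero on $\ker x$. Hence
$\rho_0\in[E,\Rel_2]$ and $\beta_j\in x\otimes E+E\otimes x$. The
alternating part of $\beta_j$ then lies in $\Rel_2$, and its symmetric
part is a square divisible by $x$. This gives (1). \qed

\section{Proof that the Poincar\'e series is rational in codepth $4$}
\label{sec:rat}

\noindent
By Lemma~\ref{series} it suffices to show that $U(t)$ is rational. This
holds if the ideal of relations has a finite Gr\"obner basis, since
finitely presented monomial algebras have rational Hilbert series
\cite{Go}. A set of relations is a Gr\"obner basis if all overlaps of its
leading words resolve \cite{Be}.

\hd{Linear parts}
Take $x$ from Lemma~\ref{cubic} and a general $v\in V$ with $x(v)=1$.
Choose a homogeneous basis of $X$ that consists of $x$, a basis of
$v^\perp\subset V^*$, and elements of higher weight. Among words of equal
weight, declare larger the one with fewer letters other than $x$. Break
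ties lexicographically, with $x$ the largest letter.

The \emph{linear part} of a Lie element consists of its terms with
exactly one letter other than $x$. It lies in the free $k[\chi]$-module
on those letters, where $\chi=\ad x$. For $\rho\in L_n$ with $n=2,3$, it
equals $\chi^{n-1}\theta(\rho)(v)$.

Suppose that some relations have linear parts that are independent over
$k[\chi]$. Each has a leading word $x^jy$ with $y\ne x$. If two of these
words end in the same letter, reduce one relation by a multiple of a
power of $\chi$ applied to the other. After finitely many steps the last
letters are distinct, and there are no overlaps. Thus \emph{relations
with independent linear parts generate an ideal with a finite Gr\"obner
basis.}

The quadratic parts of $\Rel_4$ form a space of tensors of rank at most
one in $V^*\otimes A_3^*$. So they share a factor in $V^*$ or a factor in
$A_3^*$.

\hd{A common factor in $V^*$}
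Generate the ideal by bases of $\Rel_2$, of $\Rel_3$, and of $\mc C$
modulo $[V^*,\Rel_2]$, together with elements of $\Rel_4$ whose quadratic
parts are independent. By Theorem I, the space $\Rel_3$ has dimension at
most one or has a common factor in $V^*$.

In case (1) of Lemma~\ref{cubic}, the relations from $\Rel_2$ and $\mc C$
can be written $[x,u_i]$ and $[x,[x,u'_j]]$, with all $u_i,u'_j\in v^\perp$
linearly independent. The linear parts of the other relations have
independent components along $A_2^*\oplus A_3^*$, because $v$ is general.
So all the linear parts are independent.

In case (2), Theorem I gives $\Rel_3=0$ and $\Rel_4=\mc C$. For a suitable
basis, the leading words are $xy$, $xy'$, $yy'$, and $xxu_j$, where $y,y'$
span $E\cap v^\perp$ and the $u_j$ are further letters. The only overlap
is $xyy'$, and it resolves by the Jacobi identity.

In case (3), take $y\in v^\perp$ to be a letter. Without $[y,[x,y]]$, the
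linear parts are independent. The reduction above gives the leading word
$xxy$ and words $x^ju$ with distinct $u\ne x,y$. The omitted relation has
leading word $xyy$. The only overlap is $xxyy$, and it resolves because
$[y,[x,[x,y]]]=[x,[y,[x,y]]]$.

\hd{A common factor in $A_3^*$}
It remains to treat the case where the quadratic parts of $\Rel_4$ form
$[E',z]$, with $z\in A_3^*$, $E'\subseteq V^*$, and $\dim E'\ge2$. The
three rules in Section~\ref{sec:class} give $\Rel_3=0$. They also show
that either $\Rel_2=0$, or $\dim E'=2$ and $\Rel_2=\La^2E'$.

Assume $\Rel_2=0$. Consider a relation $[u,z]+\rho$ with $u\ne0$, and a
subspace $W$ with $u|_W\ne0$. By Lemma~\ref{link}(a), a corresponding
$r\in T_0$ and its square act on $w\in W$ by
\[
  rw=u(w)z+r_0w\qquad\text{and}\qquad r^2w=u'(w)z+r_1w ,
\]
where $r_0,r_1\in\operatorname{End}(W)$. The component of
Lemma~\ref{link}(b) in $z\wedge W$ reads
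\[
  u'(w')w-u'(w)w'=2\big(u(w')r_0w-u(w)r_0w'\big).
\]
Taking $w,w'\in\ker u$ shows that $u'$ vanishes on $W\cap\ker u$. Taking
only $w\in\ker u$ then shows that $r_0$ acts there as a scalar. Hence
$\theta(\rho)$ vanishes at all points of $\ker u$, and $\rho=[u,\sigma]$
with $\sigma\in L_2$.

Apply this to two relations with independent $u$ and to their sum. Since
a non-zero form $\theta(\sigma)$ has no linear factor, $\sigma$ is the
same for all relations. So $\Rel_4=[E',z+\sigma]$. After a change of
variables the relations are $[E',z]$. They form a Gr\"obner basis with
leading words $uz$.

Assume finally that $\Rel_2=k\omega$ with $\omega=[x_1,x_2]$, so that
$E'=E$. For $\omega|_W\ne0$, the $T_0$-module generated by $\overline W$
is $\overline W\oplus kz$, of dimension $3$. A commutative algebra of
$3\times3$ matrices has dimension at most $3$. The identity and two
relations $[x_i,z]+\rho_i$ already give three independent operators, so
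the elements of $\mc C$ act as scalars. By the proof of
Lemma~\ref{cubic}, this forces $\mc C\subseteq[V^*,\omega]$. The ideal is
thus generated by $\omega$ and the two relations $[x_i,z]+\rho_i$.

Their linear parts are independent unless
$x_2\theta(\rho_1)-x_1\theta(\rho_2)=q\,\theta(\omega)$ for a quadratic
form $q$. In that event $\theta(\rho_i)=x_i\alpha-q\,\mathrm dx_i$, for a
$1$-form $\alpha$ with linear coefficients. The Euler condition gives
$\alpha=\theta(\sigma)+\frac12\mathrm dq$ with $\sigma\in L_2$. By
\eqref{vanish}, $q$ is a sum of products $yu$ with $y\in E$, and
\[
  \tfrac12x_i\,\mathrm d(yu)-yu\,\mathrm dx_i
  =\tfrac12x_i\,\theta([y,u])+u\,\theta([x_i,y]).
\]
Hence $\rho_i\equiv[x_i,\sigma']$ modulo $[V^*,\omega]$, with
$\sigma'\in L_2$ independent of $i$. The relations then say that $x_1$,
$x_2$, and $z+\sigma'$ commute. After a change of variables they form a
Gr\"obner basis. This completes the proof of Theorem II. \qed

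\section{Construction of the surface}\label{sec:surf}

\noindent
From now on $Q=k[x_0,\dots,x_5]$, all sheaves live on $\PP^5$, and
$\Gamma$ means $H^0_*$. We fix a vector space $V$ of dimension $9$ and a
surjection $\psi\colon\La^2V\to C$ of vector spaces. The surface will have
$V\subseteq A_1$, with multiplication $\psi$.

It arises as the locus where an isotropic subbundle meets a Lagrangian
one. Related descriptions are known for subcanonical schemes \cite{EPW}
and for almost complete intersections \cite{CVW} of codimension $3$. The
work here lies in prescribing the products.

\hd{Quadratic bundles}
Write $\mc T^\vee=\mc T^*(8)$. A \emph{quadratic bundle} is a vector
bundle $\mc H$ with a symmetric isomorphism $\mc H\cong\mc H^\vee$. A
\emph{Lagrangian} is an isotropic subbundle of half the rank. A map
$\alpha\colon\mc T\to\mc H$ and an alternating map
$\gamma\colon\mc T\to\mc T^\vee$ define an Eichler isometry
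$g_{\alpha,\gamma}$ of $\mc H\perp(\mc T\oplus\mc T^\vee)$. It fixes
$\mc T^\vee$ and acts on $\mc H$ and $\mc T$ by
\[
  h\mapsto h-\alpha^\vee h,\qquad
  t\mapsto t+\alpha t+(\gamma-\tfrac12\alpha^\vee\alpha)t .
\]

\hd{A bundle of rank $4$}
The Grassmannian of planes in $k^6$ has dimension $8$. So there is a
surjection $\La^2k^6\to V$ that kills no non-zero decomposable vector.
Exterior multiplication by $(x_0^2,\dots,x_5^2)$ gives a complex
\[
  \mathbb F:\quad 0\to Q(-4)\to Q(-2)^6\to V\otimes Q .
\]
It resolves a bundle $\mc F$ of rank $4$ with determinant $\mc O(8)$, a
pullback of Tango's bundle \cite{Ta}. Thus $\mc B=\La^2\mc F$ is a
quadratic bundle. The complex $\mathbb B=\La^2\mathbb F$ has length $3$,
and $\mathbb B_j$ is generated in degree $2j$. Since $H^i_*(\mc O)=0$ for
$1\le i\le4$, these complexes are the minimal resolutions of $\Gamma\mc F$
and $\Gamma\mc B$, and $H^1_*(\mc F)=0$.

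\hd{A bundle that detects $\psi$}
For $D'\gg D\gg0$, choose an exact sequence of bundles
\begin{equation}\label{pad}
  0\to\Omega^3\otimes C\to\mc O(D)^a\to\mc O(D')^{a'}\to\mc G\to0 .
\end{equation}
By Bott's formula, $H^1_*(\mc G)=C$, placed in degree $0$, and
$H^2_*(\mc G)=0$. The tensor square of the resolution \eqref{pad} shows
that
\begin{equation}\label{obs}
  H^2(\mc G\otimes\mc G(-8))=0 .
\end{equation}
Indeed, its $i$th term contributes through $H^{i+2}$. These groups vanish
by Bott's formula for $i\le2$, because $D\gg0$ for $i=3$, and by
dimension for $i=4$.

Lift $\psi$ to a chain map from $\mathbb B$ to the Koszul resolution of
$C$. It lands in degrees $\le3$, so it defines a class in
$\Ext^3(\mc B,\Omega^3\otimes C)$. By Serre vanishing this class comes
from $\Ext^1(\mc B,\mc G)$. We obtain an extension
$0\to\mc G\to\mc E\to\mc B\to0$ whose connecting map
$H^0(\mc B)\to H^1(\mc G)$ is $\psi$, up to sign.

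The isometries $g_{\alpha,\gamma}$ of $\mc B\perp(\mc G^\vee\oplus\mc G)$
form a sheaf of groups. It is a central extension of
$\mc Hom(\mc B,\mc G)$ by $\La^2\mc G(-8)$. By \eqref{obs}, a \v Cech
cocycle for $\mc E$ lifts to this sheaf. Gluing yields a quadratic bundle
$\mc H_1$ in which $\mc G$ is isotropic and $\mc G^\perp=\mc E$.

By Arason's theorem \cite{Ar}, the Witt ring of $\PP^5_k$ is that of $k$.
The fibers of $\mc B(-4)$ are hyperbolic, so its Witt class is zero. That
is, there is a quadratic bundle $\mc M$ with a Lagrangian $\mc M_0$ such
that $\mc B\perp\mc M$ also has a Lagrangian. The preimage of the latter
in $\mc E\oplus\mc M$ is a Lagrangian $\mc L_1$ of $\mc H_1\perp\mc M$.

\hd{A bundle that kills the other products}
Set
\[
  N=\ker\psi\oplus\bigoplus_{j=1}^3\Tor^Q_j(\Gamma\mc B,k)
  \subseteq\mathbb B\otimes_Qk .
\]
Every class in $N$ lifts to $\Tor^Q(\Gamma\mc E,k)$. To see this, use the
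exact sequence $0\to\Gamma\mc G\to\Gamma\mc E\to\Gamma\mc B\to C\to0$. For
$j\ge1$, the obstructions lie in $\Tor_j(C,k)_{2j}$ and
$\Tor_{j-1}(\Gamma\mc G,k)_{2j}$. The first group is zero. So is the
second, since by \eqref{pad} the modules $\Tor_i(\Gamma\mc G,k)$ for
$i=0,1,2$ sit in degrees $-D'$, $-D$, and $4$.

A Koszul $j$-cycle of $\Gamma\mc E$ of internal degree $2j$ is a map
$(\Omega^j)^*(-2j)\to\mc E$. It is the image of the cycle given by the
identity map of the source. Taking a direct sum over lifts of a basis of
$N$, we get a map $\beta\colon\mc P\to\mc E$ such that $N$ lies in the
image of $\Tor(\Gamma\mc P,k)$. The bundle $\mc P^\vee$ is a sum of bundles
$\Omega^j(2j+8)$, so $\Tor(\Gamma\mc P^\vee,k)$ sits in negative internal
degrees. Set
\[
  \mc H_2=\mc H_1\perp\mc M\perp(\mc P\oplus\mc P^\vee),\quad
  \mc K_2=\mc G\oplus\mc M_0\oplus\mc P,\quad
  \mc L_2=g_{\beta,0}(\mc L_1\oplus\mc P).
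\]

\hd{General position}
Fix $n>0$ such that $\mc H_2(n)$ is globally generated. Let
$\mc T=\mc O(-n)^r$ with $r\gg0$, choose $\alpha\colon\mc T\to\mc H_2$ and
$\gamma$ general, and set
\[
  \mc H=\mc H_2\perp(\mc T\oplus\mc T^\vee),\qquad
  \mc K=\mc K_2\oplus\mc T,\qquad
  \mc L=g_{\alpha,\gamma}(\mc L_2\oplus\mc T).
\]
Then $\mc K$ is isotropic with $\mc K^\perp/\mc K=\mc B$, and
$\mc H/\mc L\cong\mc H_2/\mc L_2\oplus\mc T^\vee$. Let $\Sigma$ be the
scheme defined by the maximal minors of $\phi\colon\mc K\to\mc H/\mc L$.
We claim that $\Sigma$ is smooth of codimension $3$, if non-empty, and
that $\phi$ drops rank by exactly one along it.

Work in the fiber at a point. The Lagrangians that meet $\mc K$ in
dimension $j$ form a smooth stratum of codimension $3j+\binom j2$. Along
the stratum $j=1$, the maximal minors have differentials of rank $3$.
These are given by contracting an alternating form on $\mc L$ with a
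generator of $\mc K\cap\mc L$, modulo the image of $\mc K$. So the minors
define this stratum with its reduced structure.

Split the fiber of $\mc H_2$ as $\mc L_2\oplus\mc L_2^\vee$, and let
$\alpha_2$ be the second component of $\alpha$. As $(\alpha,\gamma)$
varies, $\mc L$ runs submersively through the graphs of those alternating
forms on $\mc L_2\oplus\mc T$ that vanish on $\mc L_2\times\mc L_2$. For
$\tau\colon\mc L_2\to\mc T$, the automorphism $1+\tau$ of
$\mc L_2\oplus\mc T$ induces an isometry that preserves $\mc K$, and hence
the strata. To first order it changes the block on
$\mc L_2\times\mc L_2$ by $\pm(\alpha_2\tau-(\alpha_2\tau)^\vee)$.

The family is therefore transverse to the strata wherever $\alpha_2$ is
onto. For $r\gg0$, the locus where $\alpha_2$ is not onto has codimension
at least $6$, and so have the strata with $j\ge2$. The claim now follows
from generic smoothness.

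\hd{The ideal}
Set $\mc Z=\operatorname{coker}\phi$, and let $\kappa\colon\mc B\to\mc Z$
be the natural map. Off $\Sigma$ it is onto, with Lagrangian kernel
$\mc N$. There are two families of Lagrangians in a fiber of $\La^2\mc F$.
One consists of the spaces $\La^2F'$ for hyperplanes $F'$.

Fix such a space at a point off $\Sigma$. Its intersection with $\mc N$
has the same dimension as the intersection of $\mc L$ with its preimage
in $\mc K^\perp$. Modulo $2$, the latter dimension does not depend on
$(\alpha,\gamma)$ \cite[Proposition 1.1]{EPW}. At $(0,0)$ it equals $r$
plus a constant. So we can choose the parity of $r$ such that
$\mc N=\La^2\mc F'$ for a subbundle $\mc F'\subset\mc F$ of rank $3$ off
$\Sigma$.

The quotient $\mc F/\mc F'$ is some $\mc O(\delta)$, and the quotient map
extends to a map $s\colon\mc F\to\mc O(\delta)$ on $\PP^5$. The sheaves
$\mc Z$ and $(\ker s)(\delta)$ are reflexive and agree off $\Sigma$. We
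obtain an exact sequence
\begin{equation}\label{main}
  0\to\mc Z(-2\delta)\to\mc F(-\delta)\xrightarrow{\ s\ }\mc I\to0,
\end{equation}
in which $\kappa(u\wedge v)=s(u)v-s(v)u$. The sheaf $\mc O/\mc I$ is
supported on $\Sigma$ and has a locally free resolution of length $3$. It
is thus perfect, and its annihilator is that of
$\operatorname{coker}\phi^*$. Hence $\mc I$ is the ideal sheaf of
$\Sigma$.

Comparing first Chern classes gives $\delta=r(n+4)+\text{constant}$. On
the other hand, consider the cohomology sequence of
\[
  0\to\mc K_2\oplus\mc T\to\mc H_2/\mc L_2\oplus\mc T^\vee\to\mc Z\to0 .
\]
It gives a bound $b$, independent of $r$, such that $H^2_*(\mc Z)$,
$\Tor(\Gamma\mc Z,k)$, and $\Tor(H^1_*(\mc Z),k)$ all sit in internal
degrees $[-b,b]$. Take $r$ so large that $\delta>2b+4$.

By \eqref{main}, the ideal $I=\Gamma\mc I$ contains no forms of degree less
than $\delta$. Thus $\Sigma$ is non-empty and lies in no hyperplane.
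Moreover $H^1(\mc I)\subseteq H^2(\mc Z(-2\delta))=0$, so $\Sigma$ is
connected. It is therefore a smooth irreducible surface.

\section{Proof that the Poincar\'e series of the surface is
  transcendental}\label{sec:trans}

\noindent
Set $A=\Tor^Q(Q/I,k)$. Let $\mathbb Z$ denote the complex
$\Gamma\mc F(-\delta)\to I$, placed in cohomological degrees $0$ and $1$.
Its cohomology modules are $\Gamma\mc Z(-2\delta)$ and
$H^1_*(\mc Z)(-2\delta)$. Hence $A_+=A'\oplus A''$, where
\begin{itemize}
\item $A'=(\mathbb F(-\delta)\otimes k)[1]$ sits in internal degrees
  $[\delta,\delta+4]$, and
\item $A''=H(\mathbb Z\otimes^{\mathbf L}k)[2]$ sits in internal degrees
  $[2\delta-b,2\delta+b]$.
\end{itemize}
Homotopy transfer can be made to respect internal degrees. So $m_i=0$ for
$i\ge3$, and $A_+A''=0$.

\hd{The product $A'\cdot A'$}
Give the free graded-commutative $Q$-algebra on $\mathbb F(-\delta)[1]$
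the differential induced by that of $\mathbb F$ and by $s$. It maps to
$Q/I$ as a DG algebra. The quotient of word length $2$ in its filtration
is $\mathbb B(-2\delta)[2]$, and on $\mathbb B_0$ the differential is
$\kappa$. So the multiplication
$\operatorname{Sym}^2A'=(\mathbb B(-2\delta)\otimes k)[2]\to A''$ is
induced, up to sign, by
\[
  \Gamma\mc B(-2\delta)\xrightarrow{\ \kappa\ }\Gamma\mc Z(-2\delta)
  \longrightarrow\mathbb Z .
\]
We show that its kernel is exactly $N$.

For a local section $p$ of $\mc P$, put
$\ell=p+\beta p-\frac12\beta^\vee\beta p\in\mc L_2$. Then
$\ell-\alpha^\vee\ell\in\mc L$ and $p\in\mc K$. So in $\mc Z$ one has
\[
  \beta p=\tfrac12\beta^\vee\beta p+\alpha^\vee\ell .
\]
Thus $\mc P\to\mc B\to\mc Z$ factors through $\mc P^\vee\oplus\mc T^\vee$.
The module $\Tor(\Gamma(\mc P^\vee\oplus\mc T^\vee),k)$ sits in negative
internal degrees, while $N$ sits in non-negative ones. Hence $N$ maps to
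zero.

Conversely, consider the morphisms $\mc Z\to\mc K[1]\to\mc G[1]$. Their
composite with $\kappa$ is the class of the extension $\mc E$. They induce
\[
  \mathbb Z\to\mathbf R\Gamma\mc Z(-2\delta)\to
  \mathbf R\Gamma\mc G(-2\delta)[1].
\]
The source sits in cohomological degrees $\le1$, and $H^2_*(\mc G)=0$. So
truncation yields a morphism
$\mathbb Z\to H^1_*(\mc G)(-2\delta)=C(-2\delta)$. On $\La^2V$ it induces
$\pm\psi$. Hence the kernel is no larger than $N$.

Lemma~\ref{series} therefore applies, and $U$ is defined by the relations
$C^*\subseteq\La^2V^*$ alone.

\hd{The choice of $\psi$}
Affine Lie algebras are a known source of irrational series; see
\cite{FL}. Take $V^*=\mathfrak{sl}_3\oplus k$, and let $C^*$ be the kernel
of the bracket $\La^2\mathfrak{sl}_3\to\mathfrak{sl}_3$.

Set $\mathfrak u=\mathfrak{sl}_3\otimes zk[z]$. By Garland and Lepowsky
\cite[Theorem 8.6]{GL}, the homology $H_i(\mathfrak u)$ is the sum of
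irreducible modules indexed by the minimal coset representatives $w$ of
length $i$ in the affine Weyl group. The $z$-degree of a summand is the
coefficient of $\alpha_0$ in $\varrho-w\varrho$, where $\varrho$ is the
Weyl vector. For $i=1$ the representative is $s_0$, of degree $1$. For
$i=2$ they are $s_0s_1$ and $s_0s_2$, both of degree $2$. Thus
$\mathfrak u$ is generated by $\mathfrak{sl}_3\otimes z$, with relations
$C^*$.

Consequently $U$ is the free product of the enveloping algebra of
$\mathfrak u$, in which $z$ has weight $2$, and a finitely generated free
algebra. By the Poincar\'e--Birkhoff--Witt theorem, $U(t)^{-1}$ differs
from $\prod_{n\ge1}(1-t^{2n})^8$ by a polynomial. Lemma~\ref{series} now
gives the formula in Theorem III.

As $t\to1^-$, the infinite product tends to zero faster than every power
of $1-t$. So it is not algebraic, and neither is $P^R(t)$. \qed

\medskip
By Theorem II this ring has codepth $5$, that is, depth $1$. The space
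$C^*$ has dimension $20$, so it is not contained in $x\wedge V^*$ for any
$x$. Hence $A$ is not on the list in Theorem~I.

\end{document}
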